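\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newcommand\ot{\otimes}
\newcommand\ol{\overline}
\newcommand\inv{^{-1}}
\newcommand\co{^{\mathrm{co}}}
\newcommand\bphi{\bar\phi}
\newcommand\Mod{{}_H\mathcal M}
\newcommand\Hopf{{}_H\mathcal M_H^H}
\newcommand\R{\mathcal R}
\renewcommand\L{\mathcal L}
\renewcommand\epsilon{\varepsilon}

\begin{document}
\title[Finite quasi-Hopf algebras]{A short proof of Schauenburg's
characterizations of finite quasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M05}
\keywords{Quasi-Hopf algebra, Hopf module, rigid monoidal category}

\begin{abstract}
For a finite-dimensional quasibialgebra, Schauenburg proved that the
existence of a quasiantipode, rigidity of the category of
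finite-dimensional modules, and the structure theorem for Hopf modules
are equivalent. We give a short, self-contained proof. The structure
theorem follows once the natural map from each Hopf module to a cofree
one is injective, and a dual of the regular module provides a left
inverse for that map. We also give short proofs of the bijectivity of
the antipode and of the companion theorem for coquasibialgebras.
\end{abstract}
\maketitle

\section{Introduction}

An antipode for a finite-dimensional bialgebra can be detected in two
classical ways. It exists precisely when every finite-dimensional module
has a dual object \cite{Ulb}, and precisely when the structure theorem
for Hopf modules holds. Both criteria make sense for a quasibialgebra
$H$. Drinfeld \cite{Dri} showed that a quasiantipode provides duals.
Hausser and Nill \cite{HN} defined a category $\Hopf$ of Hopf modules and
a functor $\R\colon\Mod\to\Hopf$, and showed that a quasiantipode makes
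$\R$ an equivalence. Schauenburg \cite[Thm.~3.1]{Sch} proved both
converses for finite-dimensional $H$. This is Theorem~\ref{main} below.

Most of the work in \cite{Sch} goes into relating rigidity to the
structure theorem. One passes to coquasibialgebras, makes the Hopf modules
a monoidal category and the functor a monoidal functor, constructs duals
of certain Hopf modules, and builds all Hopf modules from these and the
image of the functor by cotensor products, equalizers and colimits. Two
other approaches are now available. Ardizzoni and Pavarin \cite{AP} and
Saracco \cite{Sar1,Sar2} go through an intermediate structure, the
preantipode. As in \cite{HN}, the inverse of the relevant natural map is
then written down and checked on both sides; in \cite[\S3.1]{Sar1} one
side is quick, and the other is a long calculation with the pentagon
identity. Alternatively, one can translate Hopf modules into lax module
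functors by an Eilenberg--Watts theorem, and use that such functors are
strong over a rigid category. See Stroi\'nski and Zorman \cite{SZ} and
Shibata and Shimizu \cite{SS}, who do this for bialgebras.

The point of this note is that the quick half of the direct verification
is enough. For each Hopf module $M$ there is a natural map
$\eta_M\colon M\to M/MH^+\ot H$, and the structure theorem says that all
these maps are bijective. If they are all injective, then applying this
to their cokernels shows that they are all surjective. Injectivity, in
turn, can be read off from a dual of the regular module. Thus
Section~\ref{sec:hopf} needs no tensor product of Hopf modules, no
preantipode and no module functors. The pentagon identity is needed only
to set up the categories and the functor that appear in the theorem.

The cokernel argument is an instance of the familiar fact that a
monoreflective subcategory is epireflective \cite[\S16]{AHS}; we are not
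aware of an earlier use of it in this setting. Our left inverse of
$\eta_M$ is modeled on the projection onto coinvariants in
\cite{HN,Sar1}, and the idea of obtaining such formulas from evaluation
and coevaluation is present in \cite{Sar2}. In Section~\ref{sec:finite}
we finish the proof by recovering the quasiantipode. There the choice of
a test module and the use of the Krull--Schmidt theorem are Schauenburg's.
We shorten his argument by treating an isomorphism and its inverse
symmetrically, so that the four axioms come in two pairs. Apart from
Krull--Schmidt, the only fact we quote is the universal property of cofree
comodules.

The last two sections are complements, not used in the proof.
Section~\ref{sec:bij} reproves the result of Bulacu and Caenepeel
\cite{BC} that the antipode is bijective, so that the theorem holds under
either of the usual conventions for quasiantipodes and for rigidity.
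Section~\ref{sec:co} applies our method to Schauenburg's theorem on
coquasibialgebras of arbitrary dimension \cite[Thm.~2.6]{Sch}.

Vector spaces and unadorned tensor products are over an arbitrary
field~$k$.

\section{Duals and the structure theorem for Hopf modules}\label{sec:hopf}

In this section $H$ is a quasibialgebra of any dimension. So $H$ is an
algebra with algebra maps $\Delta\colon H\to H\ot H$ and
$\epsilon\colon H\to k$, where $\epsilon$ is a counit for $\Delta$, and
with an invertible $\phi\in H^{\ot3}$ such that
\begin{gather*}
 \phi\cdot(\Delta\ot H)\Delta(h)=(H\ot\Delta)\Delta(h)\cdot\phi,\\
 (H\ot H\ot\Delta)(\phi)\cdot(\Delta\ot H\ot H)(\phi)
   =(1\ot\phi)\cdot(H\ot\Delta\ot H)(\phi)\cdot(\phi\ot1),
\end{gather*}
and such that $\epsilon$ applied to any one leg of $\phi$ gives $1\ot1$.
Suppressing sums, we write $\Delta(h)=h_1\ot h_2$,
$\phi=\phi^1\ot\phi^2\ot\phi^3$ and $\phi\inv=\bphi^1\ot\bphi^2\ot\bphi^3$.
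We put $H^+=\ker\epsilon$, and call an action through $\epsilon$ trivial.

The category $\Mod$ of left modules is monoidal, with associativity
constraint given by the action of $\phi$. A (left) \emph{dual} of a module
$V$ is a module $D$ with an evaluation $\langle\ ,\ \rangle\colon D\ot V\to k$
and a coevaluation $k\to V\ot D$, $1\mapsto x\ot y$ (a finite sum), such that
\begin{align}
 \langle h_1d,h_2v\rangle&=\epsilon(h)\langle d,v\rangle,&
 h_1x\ot h_2y&=\epsilon(h)\,x\ot y,\label{linear}\\
 \phi^1x\,\langle\phi^2y,\phi^3v\rangle&=v,&
 \langle\bphi^1d,\bphi^2x\rangle\,\bphi^3y&=d\label{zigzag}
\end{align}
for $h\in H$, $v\in V$, $d\in D$. As in \cite{Sch}, the category $\Mod_f$
of finite-dimensional modules is called \emph{rigid} if each of its
objects has a dual in $\Mod_f$.

The $H$-bimodules also form a monoidal category, with conjugation by
$\phi$ as the constraint, and $H$ is a coalgebra in it. The right
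comodules over this coalgebra are the \emph{Hopf modules}, and form the
category $\Hopf$. Explicitly, a Hopf module is a bimodule $M$ with a
bimodule map $\rho\colon M\to M\ot H$, $m\mapsto m_0\ot m_1$, such that
$m_0\epsilon(m_1)=m$ and
\begin{equation}\label{coass}
 \phi^1m_{00}\ot\phi^2m_{01}\ot\phi^3m_1
   =m_0\phi^1\ot m_{11}\phi^2\ot m_{12}\phi^3 .
\end{equation}
As for a coalgebra in any monoidal category (cf.\ \cite{Par}), each
bimodule $X$ has a \emph{cofree} comodule $X\ot H$. It carries the
diagonal actions and the coaction
$\rho(z\ot h)=\phi\inv(z\ot h_1\ot h_2)\phi$. Hopf module maps
$f\colon M\to X\ot H$ correspond bijectively to bimodule maps
$u\colon M\to X$ by
\begin{equation}\label{cofree}
 u=(X\ot\epsilon)f,\qquad f=(u\ot H)\rho .
\end{equation}

The functor $\R\colon\Mod\to\Hopf$ gives a left module $V$ the trivial
right action and forms the cofree comodule $V\ot H$. Bimodule maps
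$M\to V$ are the same as left module maps from $\ol M:=M/MH^+$ to $V$. By
\eqref{cofree}, therefore, $M\mapsto\ol M$ is left adjoint to $\R$, with
unit
\[
 \eta_M\colon M\to\ol M\ot H,\qquad m\mapsto\ol{m_0}\ot m_1 .
\]
The right action on $\R(V)$ is multiplication in the second factor, so
$\R(V)H^+=V\ot H^+$ and the counit $\ol{\R(V)}\to V$ is bijective. Hence
$\R$ is an equivalence if and only if every $\eta_M$ is bijective.

\begin{Lem}\label{mono}
If $\eta_M$ is injective for every Hopf module $M$, then $\R$ is an
equivalence.
\end{Lem}

\begin{proof}
The cokernel $C$ of the Hopf module map $\eta_M$ is a Hopf module. Since
$\eta_M(m)\equiv\ol m\ot1$ modulo $\ol M\ot H^+=(\ol M\ot H)H^+$, we have
$C=CH^+$. So $\eta_C$ embeds $C$ into $\ol C\ot H=0$, and $\eta_M$ is
surjective.
\end{proof}

\begin{Thm}\label{structure}
If the regular left module $H$ has a dual, then $\R$ is an equivalence.
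\end{Thm}

\begin{proof}
Let $D$ be the dual, with coevaluation $x\ot y\in H\ot D$. For a Hopf
module $M$ define
\[
 \sigma\colon M\ot H\to M,\qquad
 \sigma(m\ot h)=\phi^1m_0x\,\langle\phi^2m_1y,\phi^3h\rangle .
\]
As $\rho(ma)=m_0a_1\ot m_1a_2$, the second identity in \eqref{linear}
gives $\sigma(ma\ot h)=\epsilon(a)\sigma(m\ot h)$. So $\sigma$ factors
through $\ol M\ot H$. Using \eqref{coass}, then the first identities in
\eqref{linear} and \eqref{zigzag}, we get
\begin{align*}
 \sigma(m_0\ot m_1)
  &=\phi^1m_{00}x\,\langle\phi^2m_{01},\phi^3m_1\rangle_y
   =m_0\phi^1x\,\langle m_{11}\phi^2,m_{12}\phi^3\rangle_y\\
  &=m\,\phi^1x\,\langle\phi^2,\phi^3\rangle_y=m,
\end{align*}
where $\langle g,h\rangle_y$ abbreviates $\langle gy,h\rangle$. Thus
$\eta_M$ has a left inverse, and Lemma~\ref{mono} applies.
\end{proof}

\section{Quasiantipodes in finite dimension}\label{sec:finite}

A \emph{quasi-Hopf algebra} is a quasibialgebra $H$ that admits a
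\emph{quasiantipode}, that is, an anti-algebra map $S\colon H\to H$
together with $\alpha,\beta\in H$ satisfying
\begin{align}
 S(h_1)\alpha h_2&=\epsilon(h)\alpha,&
 h_1\beta S(h_2)&=\epsilon(h)\beta,\label{anti1}\\
 \phi^1\beta S(\phi^2)\alpha\phi^3&=1,&
 S(\bphi^1)\alpha\bphi^2\beta S(\bphi^3)&=1\label{anti2}
\end{align}
for all $h\in H$. Following \cite{Sch}, we do not assume that $S$ is
bijective.

\begin{Thm}[Schauenburg {\cite[Thm.~3.1]{Sch}}]\label{main}
For a quasibialgebra $H$ of finite dimension, these conditions are
equivalent:
\begin{enumerate}
 \item $H$ admits a quasiantipode.
 \item $\Mod_f$ is rigid.
 \item $\R\colon\Mod\to\Hopf$ is an equivalence.
\end{enumerate}
\end{Thm}

\begin{proof}
(1)$\Rightarrow$(2) is Drinfeld's construction. For $V\in\Mod_f$ let
$V^\vee$ be the dual space, with action $(hd)(v)=d(S(h)v)$. Put
$\langle d,v\rangle=d(\alpha v)$ and $x\ot y=\sum\beta v_i\ot v^i$, for
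dual bases $v_i,v^i$. Then \eqref{anti1} gives \eqref{linear}, and
\eqref{anti2} gives \eqref{zigzag}.

(2)$\Rightarrow$(3) follows from Theorem~\ref{structure}, since the
regular module is in $\Mod_f$.

(3)$\Rightarrow$(1). Let ${}_\epsilon H$ be the bimodule $H$ with trivial
left and regular right action. Its cofree comodule is
\[
 P=H\ot H,\qquad a(g\ot h)b=gb_1\ot ahb_2,\qquad
 \rho(1\ot1)=\phi^1\ot\phi^2\ot\phi^3 .
\]
Left multiplications are endomorphisms of ${}_\epsilon H$, so
$c\rhd(g\ot h)=cg\ot h$ defines an action of $H$ on $P$ by Hopf module
maps. This gives a second left action $\rhd$ on $\ol P$, commuting with
the first. By naturality, the bijection
$\vartheta:=\eta_P\colon P\to\ol P\ot H$ is linear for the actions $\rhd$
on the first tensor factors. Hence $H^n\cong(\ol P,\rhd)^n$ for
$n=\dim H$, and by the Krull--Schmidt theorem we may identify
$(\ol P,\rhd)$ with the regular module $H$. The original action on $\ol P$
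now commutes with left multiplications, so it is $a\cdot g=gS(a)$ for an
anti-algebra map $S\colon H\to H$. The target $\R(\ol P)$ of $\vartheta$
becomes
\[
 Q=H\ot H,\qquad a(g\ot h)b=gS(a_1)\ot a_2hb,\qquad
 \rho(1\ot1)=S(\bphi^1)\ot\bphi^2\ot\bphi^3 .
\]

Both $P$ and $Q$ are cofree. So $\vartheta$ and $\vartheta\inv$ correspond
under \eqref{cofree} to $\rhd$-linear bimodule maps
\[
 u=(H\ot\epsilon)\vartheta\colon P\to\ol P,\qquad
 u'=(H\ot\epsilon)\vartheta\inv\colon Q\to{}_\epsilon H .
\]
Put $\beta=u(1\ot1)$ and $\alpha=u'(1\ot1)$. The element $g\ot h$ is
$g\rhd h(1\ot1)$ in $P$ and $g\rhd(1\ot1)h$ in $Q$, whence
\[
 u(g\ot h)=g\beta S(h),\qquad u'(g\ot h)=g\alpha h .
\]
The right action on $\ol P$ and the left action on ${}_\epsilon H$ are
trivial. Therefore
\[
 h_1\beta S(h_2)=u\bigl((1\ot1)h\bigr)=\epsilon(h)\beta,\qquad
 S(h_1)\alpha h_2=u'\bigl(h(1\ot1)\bigr)=\epsilon(h)\alpha,
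\]
which is \eqref{anti1}. Finally, \eqref{cofree} gives
\[
 \vartheta(1\ot1)=\phi^1\beta S(\phi^2)\ot\phi^3,\qquad
 \vartheta\inv(1\ot1)=S(\bphi^1)\alpha\bphi^2\ot\bphi^3 .
\]
Apply $u'$ to the first equation and $u$ to the second. Since
$u'\vartheta=u\vartheta\inv=H\ot\epsilon$, the result is \eqref{anti2}.
\end{proof}

\begin{Rem}
\begin{enumerate}
 \item The proof shows that the three conditions are also equivalent to
  the existence of a dual for the regular module alone, and to the
  bijectivity of the single map $\eta_P$.
 \item For a quasi-Hopf algebra of any dimension, the proof of
  Theorem~\ref{structure} goes through with
  $\sigma(m\ot h)=\phi^1m_0\beta S(\phi^2m_1)\alpha\phi^3h$, using
  \eqref{anti1} and \eqref{anti2} in place of \eqref{linear} and
  \eqref{zigzag}. So Lemma~\ref{mono} also shortens the proof of the
  structure theorem of Hausser and Nill \cite[Thm.~3.8]{HN}.
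\end{enumerate}
\end{Rem}

\section{Invertibility of the antipode}\label{sec:bij}

The proofs in \cite{BC} and \cite[\S4]{Sch} obtain the bijectivity of $S$
together with the Frobenius property of $H$. For bijectivity alone it is
enough to let the images of the powers of $S$ stabilize, a device known
from ordinary Hopf algebras \cite[\S5.3]{EGNO}. We use one general fact
\cite[\S2.10]{EGNO}: in a monoidal category an object is a right dual of
its left dual, and hence is determined by it up to isomorphism.

\begin{Thm}[Bulacu--Caenepeel \cite{BC}]
If $(S,\alpha,\beta)$ is a quasiantipode of a finite-dimensional
quasibialgebra $H$, then $S$ is bijective.
\end{Thm}

\begin{proof}
Write ${}_fV$ for the restriction of $V\in\Mod_f$ along an algebra
endomorphism $f$ of $H$. The duals constructed above satisfy
$V^{\vee\vee}\cong{}_{S^2}V$, so ${}_{S^2}V\cong{}_{S^2}W$ implies
$V\cong W$. By Fitting's lemma, $H=\ker T\oplus T(H)$ for some positive
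power $T$ of $S^2$. The projection $p$ onto the subalgebra $T(H)$ along
the ideal $\ker T$ is an algebra map with $pT=T$. Thus
${}_T({}_pH)={}_TH$, and so ${}_pH\cong H$. The regular module is
faithful, hence $\ker T=\ker p=0$, and $S$ is bijective.
\end{proof}

In particular, every $V\in\Mod_f$ is a left dual of $({}_{S^{-2}}V)^\vee$,
and so has a right dual. We conclude:

\begin{Cor}
Theorem~\ref{main} remains true if $S$ is required to be bijective in
\textup{(1)}, or if duals on both sides are required in \textup{(2)}.
\end{Cor}

\section{Coquasibialgebras}\label{sec:co}

Now let $H$ be a coquasibialgebra of any dimension, with normalized
associator $\phi\colon H^{\ot3}\to k$. We write left coactions as
$m_{-1}\ot m_0$ and right coactions as $m_0\ot m_1$. Our convention is
that the associativity constraint of the category $\mathcal M^H$ of right
comodules sends $u\ot v\ot w$ to $u_0\ot v_0\ot w_0\,\phi(u_1,v_1,w_1)$.
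A Hopf module is now a left module over the algebra $H$ in the monoidal
category of bicomodules. That is, it is a bicomodule $M$ with a unital
bicolinear action such that
\begin{equation}\label{assoc}
 \phi(g_1,h_1,m_{-1})\,(g_2h_2)m_0=g_1(h_1m_0)\,\phi(g_2,h_2,m_1).
\end{equation}
The free Hopf module $H\ot X$ on a bicomodule $X$ has the codiagonal
coactions and the action
\begin{equation}\label{free}
 g(h\ot z)=\phi(g_1,h_1,z_{-1})\,g_2h_2\ot z_0\,\phi\inv(g_3,h_3,z_1).
\end{equation}
We regard one-sided comodules as bicomodules with trivial coaction on the
other side. The functor $\L(D)=H\ot D$ from $\mathcal M^H$ to Hopf modules
has the right adjoint
$M\mapsto M\co=\{m\mid m_{-1}\ot m_0=1\ot m\}$. The unit
$D\to(H\ot D)\co=1\ot D$ is bijective, and the counit is the action
$\mu_M\colon H\ot M\co\to M$.

For $V\in\mathcal M^H_f$, the space $W=V^*$ is a left comodule by
$w_{-1}w_0(v)=w(v_0)v_1$, and all finite-dimensional left comodules arise
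in this way. Encode an evaluation $D\ot V\to k$ and a coevaluation
$x\ot y\in V\ot D$ by the linear maps $e\colon D\to W$,
$e(d)=\langle d,-\rangle$, and $b\colon W\to D$, $b(w)=w(x)y$. Then
colinearity of evaluation and coevaluation, and the two identities for a
dual, read as follows, for $d\in D$ and $w\in W$:
\begin{gather}
 d_1e(d_0)_{-1}\ot e(d_0)_0=1\ot e(d),\label{A}\\
 b(w_0)_0\ot w_{-1}b(w_0)_1=b(w)\ot1,\label{B}\\
 \phi\bigl(w_{-1},\,b(w_0)_1,\,e(b(w_0)_0)_{-1}\bigr)\,e(b(w_0)_0)_0=w,
   \label{C}\\
 \phi\inv\bigl(d_1,\,e(d_0)_{-1},\,b(e(d_0)_0)_1\bigr)\,b(e(d_0)_0)_0=d.
   \label{D}
\end{gather}

\begin{Thm}[Schauenburg {\cite[Thm.~2.6]{Sch}}]
The functor $\L$ is an equivalence if and only if $\mathcal M^H_f$ is
rigid.
\end{Thm}

\begin{proof}
Suppose $\mathcal M^H_f$ is rigid. We first show that $M=HM\co$ for every
Hopf module $M$. Any $w\in M$ lies in a finite-dimensional left
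subcomodule $W\cong V^*$; let $(D,e,b)$ be a dual of $V$. By \eqref{A},
we have $d_1t(e(d_0))\in M\co$ for all $d\in D$ and all left colinear
$t\colon W\to M$. The right coaction of $M$ is left colinear, so this gives
\begin{equation}\label{coinv}
 d_1e(d_0)_0\ot e(d_0)_1\in M\co\ot H .
\end{equation}
Now abbreviate $h\ot d=w_{-1}\ot b(w_0)$ and $n=e(d_0)$. By \eqref{B}, we
have $h_1\ot d_0\ot h_2d_1=h\ot d\ot1$. Using \eqref{C}, this identity,
and \eqref{assoc} in turn, we find
\[
 w=\phi(h,d_1,n_{-1})\,n_0=\phi(h_1,d_1,n_{-1})\,(h_2d_2)n_0
  =h_1(d_1n_0)\,\phi(h_2,d_2,n_1),
\]
which lies in $HM\co$ by \eqref{coinv}. So every $\mu_M$ is surjective.
Its kernel $K$ is a Hopf module with $K\co=K\cap(1\ot M\co)=0$. Hence
$K=HK\co=0$, and $\L$ is an equivalence.

Conversely, suppose $\L$ is an equivalence. Given $V\in\mathcal M^H_f$,
put $W=V^*$ and choose a Hopf module isomorphism
$f\colon H\ot D\to H\ot W$ with $D\in\mathcal M^H$. Set
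$e(d)=(\epsilon\ot W)f(1\ot d)$ and $b(w)=(\epsilon\ot D)f\inv(1\ot w)$.
Right colinearity of $f$ and left colinearity of $f\inv$ give
\[
 f(1\ot d)=d_1\ot e(d_0),\qquad f\inv(1\ot w)=w_{-1}\ot b(w_0).
\]
The first element is left coinvariant and the second right coinvariant.
Applying $\epsilon$ to these two statements yields \eqref{A} and
\eqref{B}. Since $g\ot z=g(1\ot z)$ in a free Hopf module, formula
\eqref{free} turns $(\epsilon\ot W)ff\inv(1\ot w)=w$ into \eqref{C}, and
$(\epsilon\ot D)f\inv f(1\ot d)=d$ into \eqref{D}. So $D$ is a dual of
$V$. By \eqref{D} it is generated as a comodule by the finite-dimensional
space $b(W)$, and is therefore finite-dimensional.
\end{proof}

In infinite dimension these two conditions do not imply the existence of
a coquasiantipode; see \cite[Sec.~4.5]{Sch2}.

\end{document}
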